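# Exponential degeneracy of the $\mathcal L^\dagger\mathcal L$ approach to transport in open quantum systems, and a certified replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady states of open quantum chains are often sought as ground states of $\mathcal L^\dagger\mathcal L$, where $\mathcal L$ is the Liouvillian, with the variational energy as the measure of convergence. We determine what this energy can certify for the boundary driven XXZ chain of $N$ spins. For every anisotropy, every coupling and every driving whose steady state is not maximally mixed, at least $4^{(1-\delta)N}$ of the $4^N$ eigenvalues are exponentially small, for any fixed $\delta>0$. Moreover, every state of exponentially small purity is exponentially close to a density matrix of exponentially small energy. An exponential degeneracy also occurs for every non-unital, translation invariant, finite-range Liouvillian. We then construct a time-independent tensor network algorithm without this defect. It preserves positivity, its cost function bounds the trace norm of $\mathcal L\rho$, and a variant gives two-sided bounds on the current with no assumption on the relaxation time. Finally, we prove that transport in the interacting chain is ballistic whenever two partially polarized baths have magnetizations of different modulus.

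## I. Introduction

A spin chain placed between two baths is a minimal setting in which interactions change the nature of transport. The current can be ballistic, diffusive, anomalous or exponentially small [1]. For the interacting XXZ chain the current-carrying steady state is known exactly when the baths are fully polarized [2,3]. At other drivings one must find a null vector of a matrix of dimension $4^N$.

Cui, Cirac and Bañuls [4] proposed to do this by applying the density matrix renormalization group (DMRG) to $\mathcal L^\dagger\mathcal L$. Casagrande, Poletti and Landi [5] implemented the proposal for boundary driven chains and reproduced exact currents and profiles. They argued that the energy, whose exact value is zero, is an effective quantifier of convergence. Two issues remained open. The gap of $\mathcal L^\dagger\mathcal L$, identified in [4] as decisive, was computed there only for short chains, and it enters more recent error estimates as an unknown [6]. Positivity of the trial state was left to a heuristic warm-up.

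There were reasons for caution. Liouvillians can be highly non-normal [7,8]. Weimer [9] showed that the unnormalized Hilbert–Schmidt residual favours the maximally mixed state, although that argument does not apply to the normalized energy used by DMRG. He advocated the trace norm, whose evaluation is regarded as the main obstacle for variational tensor network methods [10]. Rigorous control has instead come from positive time evolution [11] and from semidefinite relaxations for local moments [12,13].

This work addresses both issues analytically. Section II defines the model, and Sec. III reviews the method and three standard estimates. In Sec. IV we prove that the gap is exponentially small and that a polynomially small energy certifies nothing about observables. Section V constructs a positive variational method with a valid certificate. Section VI treats the exactly solvable benchmark and a regime with no exact solution, and Sec. VII concludes. The Appendix contains the entropy estimates.

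## II. The boundary driven XXZ chain

With $M=\sum_j\sigma^z_j$, the Hamiltonian is
$$
H=\sum_{j=1}^{N-1}H_j+hM,\qquad H_j=\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}.
$$
The state evolves with the Lindblad generator
$$
\mathcal L=-i[H,\cdot\,]+D_1+D_N,\qquad D_b=\gamma_bf_b\,\mathcal D[\sigma_b^-]+\gamma_b(1-f_b)\,\mathcal D[\sigma_b^+],\tag{1}
$$
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $\gamma_b>0$ and $0\le f_b\le1$.

Bath $b\in\{1,N\}$ targets the magnetization $m_b=1-2f_b$ and injects magnetization at the rate $I_b=\gamma_b(m_b-\langle\sigma_b^z\rangle)$. The bond current is $\mathcal J_j=2(\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1})$. In a steady state $\rho_{\rm ss}$,
$$
J:=\langle\mathcal J_j\rangle=I_1=-I_N .
$$
Transport is ballistic if $J$ stays bounded away from zero as $N\to\infty$.

We write $\tau$ for a maximally mixed state. It is stationary only when $f_1=f_N=\frac12$. The letters $C$ and $c$ denote positive constants that depend on the model parameters but not on $N$.

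## III. Review of the method and of standard estimates

The method of [4,5] minimizes, over matrix product operators (MPOs), the energy
$$
E(X)=\frac{\|\mathcal LX\|_2^2}{\|X\|_2^2},
$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. This is the Rayleigh quotient of $\mathcal M=\mathcal L^\dagger\mathcal L$.

We also use the trace norm $\|\cdot\|_1$ and the diamond norm $\|\cdot\|_\diamond$. An unmarked norm is the operator norm, which for maps is taken with respect to $\|\cdot\|_2$. We fix $g=CN\ge1$ bounding both $\|\mathcal L\|$ and $\|\mathcal L\|_\diamond$.

The first estimate is the Lieb–Robinson bound [14]. Let $O$ act on site 1. Let $O(t)$ and $O_\ell(t)$ be its Heisenberg evolutions under $H$ and under the Hamiltonian of the first $\ell$ sites. There is a constant $v>0$ such that
$$
\|O(t)-O_\ell(t)\|\le C\|O\|\,e^{v|t|-\ell}.\tag{2}
$$

The other two concern the entropy deficit $\Sigma=n\ln2-S(\rho)$ of a state of $n$ qubits, where $S$ is the von Neumann entropy. Let $O$ be a sum of traceless terms of bounded norm and diameter, with boundedly many at each site. Then
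$$
|\langle O\rangle|\le C\sqrt{n\Sigma}.\tag{3}
$$
To see this, split the terms into boundedly many families with disjoint supports. By subadditivity, the deficits of the marginals in one family add up to at most $\Sigma$. The Pinsker and Cauchy–Schwarz inequalities then give (3).

Finally, suppose $\Sigma\ge\Sigma_0>0$, and let $\Pi$ project onto the eigenvalues of $\rho$ that are at least $2^{-n}e^{\Sigma_0/2}$. Then
$$
2^{-n}\operatorname{tr}\Pi\le e^{-\Sigma_0/2},\qquad \langle\Pi\rangle\ge0.7\,\Sigma_0/n.\tag{4}
$$
The first bound follows from normalization. The second follows from $\Sigma=\langle\ln(2^n\rho)\rangle\le\Sigma_0/2+\langle\Pi\rangle\,n\ln2$.

## IV. Low-energy structure of $\mathcal L^\dagger\mathcal L$

### A. Exponential degeneracy

**Theorem 1.** *Consider (1) with $(f_1,f_N)\ne(\frac12,\frac12)$. There are $a,c>0$ such that the following hold for all large $N$ and all $e^{-cN}\le\varepsilon\le1/N$.*

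*(a) At least $\varepsilon^a4^N$ eigenvalues of $\mathcal M$ are at most $\varepsilon^2$. Their eigenvectors can be taken Hermitian and commuting with $M$.*

*(b) For every density matrix $\omega$ with $\operatorname{tr}\omega^2\le\varepsilon^a$, there is a density matrix $\rho$ with $\|\rho-\omega\|_1\le\varepsilon$ and $E(\rho)\le\varepsilon^2$.*

Taking $\varepsilon=e^{-c'N}$ with $c'$ small gives $4^{(1-\delta)N}$ exponentially small eigenvalues. In (b), $\omega$ may be maximally mixed on $\delta N$ sites and arbitrary on the rest. Any physical assignment of observables on the rest is therefore compatible with an exponentially small energy, and imposing positivity does not help.

The exponential scale in (b) is optimal up to its rate, since every density matrix obeys $\|\mathcal L\rho\|_1\le2^{N/2}\sqrt{E(\rho)}$. The effect is not caused by slow relaxation. At $\Delta=0$, for example, the gap of $\mathcal L$ is of order $N^{-3}$ [15].

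The degeneracy also occurs for bulk dissipation, the setting of [4].

**Theorem 2.** *Place $N$ qubits on a periodic cubic lattice of fixed dimension. Let $\mathcal L$ be the sum of all translates of a fixed finite-range Lindblad generator, and suppose $\mathcal L\tau\ne0$ for large $N$. Then there is $c>0$ such that, for large $N$, at least $e^{cN}$ eigenvalues of $\mathcal L^\dagger\mathcal L$ lie below $e^{-cN}$.*

The mechanism is the same in both cases. The baths remove entropy, which amplifies the Hilbert–Schmidt norm exponentially. They do so before erasing the initial state, so many independent directions are amplified. Transient growth alone only makes the resolvent large somewhere in the complex plane [16]. Complete positivity makes it large near the origin.

### B. Counting small eigenvalues

Let $\mathcal E$ be a channel from an $n$-level register into the system. Let $\mathcal F$ be a completely positive, trace-nonincreasing map back to the register. With $\Omega$ a normalized maximally entangled vector of the register and a reference, define
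$$
\varphi(t)=\langle\Omega|(\mathcal Fe^{t\mathcal L}\mathcal E\otimes\mathrm{id})(|\Omega\rangle\langle\Omega|)|\Omega\rangle=n^{-2}\operatorname{Tr}(\mathcal Fe^{t\mathcal L}\mathcal E).
$$
Here $\operatorname{Tr}$ is the trace of a linear map on $n\times n$ matrices.

**Lemma 1.** *Suppose $\|\mathcal E\|\|\mathcal F\|\le\eta$ and $\varphi(T)\ge p>0$. Put $q=p^2/(4eg)$ and let $0<\lambda\le1/(T+1)$. There is a space of operators of the form $X=(\lambda-\mathcal L)^{-1}\mathcal EY$, of dimension at least $(\lambda qn/2)^2$, on which*
$$
\sqrt{E(X)}\le\lambda+2\eta/q .
$$

*Proof.* The function $\varphi$ takes values in $[0,1]$ and is Lipschitz with constant $g$. It is therefore at least $p/2$ on $[T,T+p/2g]$, and $\int_0^\infty e^{-\lambda t}\varphi\,dt\ge q$. Hence the map
$$
K=\mathcal F(\lambda-\mathcal L)^{-1}\mathcal E
$$
has $\operatorname{Tr}K\ge qn^2$, so its $n^2$ singular values sum to at least $qn^2$.

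The map $\lambda K$ is completely positive and trace-nonincreasing. Its Choi matrix is positive with trace at most $n$, and thus has Hilbert–Schmidt norm at most $n$. The squared singular values of $K$ therefore sum to at most $n^2/\lambda^2$.

Let $\nu$ be the number of singular values that are at least $q/2$. The others sum to at most $qn^2/2$. Cauchy–Schwarz gives $\sqrt\nu\,n/\lambda\ge qn^2/2$, that is, $\nu\ge(\lambda qn/2)^2$.

For $Y$ in the span of the corresponding right singular vectors, $\|X\|_2\ge q\|Y\|_2/(2\|\mathcal F\|)$. In particular $Y\mapsto X$ is injective there. The identity $\mathcal LX=\lambda X-\mathcal EY$ gives the energy bound. ∎

By the min–max principle, $\mathcal M$ has at least this many eigenvalues not exceeding $(\lambda+2\eta/q)^2$.

### C. Dissipation at the ends

The only input specific to the XXZ chain is that one bath extracts entropy at a finite rate. This is proved in the Appendix.

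**Lemma 2.** *Take a chain of $\ell$ sites coupled only to bath 1, with $m_1\ne0$, and start from $\tau$. There is $s>0$ such that, for large $\ell$, the entropy deficit at time $T=\ell/2v$ is at least $s\ell$.*

*Proof of Theorem 1.* By reflection we may assume $m_1\neq0$. Choose
$$
\ell=\lceil(12/s)\ln(1/\varepsilon)\rceil,\qquad T=\ell/2v,\qquad\lambda=\varepsilon/4 .
$$
For small $c$ and large $N$ we have $2\ell<N$ and $\lambda\le1/(T+1)$. Let $A$ consist of the first $\ell$ and the last $\ell$ sites, and let $B$ be the rest.

Put $\mathcal U_t(X)=e^{-iHt}Xe^{iHt}$. The map $\mathcal U_{-t}e^{t\mathcal L}$ solves a master equation with no Hamiltonian and with jump operators $\sigma_b^\pm(t)$. Replace these by their evolutions inside the two end blocks. By (2), the generator changes by at most $Ce^{vt-\ell}$ in diamond norm. Duhamel's formula gives
$$
\|\mathcal U_{-T}e^{T\mathcal L}-\Psi_1\otimes\mathrm{id}_B\otimes\Psi_N\|_\diamond\le Ce^{-\ell/2},\tag{5}
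$$
where $\Psi_1$ and $\Psi_N$ are channels on the end blocks.

The state $\Psi_1(\tau)$ is unitarily equivalent to the state in Lemma 2. By (4), there is a projector $\Pi$ on the first block with
$$
\operatorname{tr}\Pi\le2^\ell e^{-s\ell/2},\qquad\operatorname{tr}[\Pi\,\Psi_1(\tau)]\ge0.7s .
$$
Let $V$ be an isometry from $\mathbb C^n$ onto the largest magnetization eigenspace of $B$, so that $n\ge2^{N-2\ell}/N$. Define
$$
\mathcal EY=\tau_A\otimes VYV^\dagger,\qquad\mathcal FX=V^\dagger\operatorname{tr}_A[\Pi\,\mathcal U_{-T}(X)]\,V .
$$
Then $\|\mathcal E\|=2^{-\ell}$ and $\|\mathcal F\|=(2^\ell\operatorname{tr}\Pi)^{1/2}\le2^\ell\eta$, where $\eta=e^{-s\ell/4}\le\varepsilon^3$.

By (5), $\mathcal Fe^{T\mathcal L}\mathcal E$ is within $Ce^{-\ell/2}$ of $\operatorname{tr}[\Pi\Psi_1(\tau)]\,\mathrm{id}$ in diamond norm. We may therefore take $p=s/2$. Then $q\ge c_1/N\ge c_1\varepsilon$ for some $c_1>0$, and $\eta/q\le\varepsilon/4$ for large $N$. Lemma 1 gives a space on which $E\le\varepsilon^2$, of dimension at least
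$$
(c_1\varepsilon^3/8)^2\,16^{-\ell}\,4^N\ge\varepsilon^a4^N
$$
for a suitable $a$.

This space consists of operators commuting with $M$. The map $\mathcal M$ preserves such operators and commutes with Hermitian conjugation. This proves (a).

For (b), let $Y$ be a pure state and put $X=(\lambda-\mathcal L)^{-1}\mathcal EY$, so that $\lambda X$ is a density matrix. The first step of Lemma 1 applies equally to the function $\operatorname{tr}[Y\,\mathcal Fe^{t\mathcal L}\mathcal EY]$. It gives $\|\mathcal FX\|_2\ge q$, and hence
$$
\|X\|_2\ge2^{-\ell}q/\eta\ge2^{2-\ell}/\varepsilon .
$$
Set $\rho=(1-\varepsilon/2)\,\omega+(\varepsilon/2)\,\lambda X$. Then $\|\rho-\omega\|_1\le\varepsilon$. Both summands are positive, so $\|\rho\|_2\ge(\varepsilon\lambda/2)\|X\|_2\ge2^{-\ell-1}\varepsilon$. Using $\mathcal LX=\lambda X-\mathcal EY$ again,
$$
\sqrt{E(\rho)}\le\lambda+\frac\eta q+\frac{2^{\ell+1}g\|\omega\|_2}{\varepsilon}.
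$$
The first two terms sum to at most $\varepsilon/2$. Both $2^\ell$ and $g$ are bounded by fixed powers of $1/\varepsilon$, so the last term is at most $\varepsilon/2$ after enlarging $a$. ∎

### D. Dissipation in the bulk

*Proof of Theorem 2.* The operator $O=\mathcal L(\mathbb 1)$ is a translation invariant sum of traceless local terms. For large $N$ we thus have $\operatorname{tr}(\tau O^2)=\alpha N$ with a fixed $\alpha>0$.

Along $\rho_t=e^{t\mathcal L}\tau$, the expectation of $O$ starts at zero with derivative $\alpha N$. By locality its second derivative is at most $CN$ in modulus. For any sufficiently small fixed $T$, Eq. (3) then shows that $\rho_T$ has deficit at least $2sN$, where $s=s(T)>0$.

Let the register be any set $B$ of $N_B=\lfloor sN/2\rfloor$ sites, with complement $A$, and put $\mathcal EY=\tau_A\otimes Y$. The marginal of $\rho_T$ on $A$ has deficit at least $2sN-2N_B\ln2\ge sN$. By (4), there is a projector $\Pi$ on $A$ with normalized trace at most $e^{-sN/2}$ and probability at least $0.7s$.

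Each register qubit initially forms a Bell pair with a reference qubit. Let $W$ count the pairs found outside their initial Bell state. At most $CN_B$ local terms of $\mathcal L$ touch $B$. Each acts on boundedly many factors of the product $e^W$, and each factor lies between $1$ and $e$. Hence
$$
\mathcal L^\dagger(e^W)\le C_0N_B\,e^W ,
$$
where $C_0$ depends only on the local generator. Choose $T\le1/(200C_0)$ at the outset. Then $\langle e^W\rangle_T\le e^{N_B/200}$, so the event $W>N_B/100$ has probability at most $e^{-N_B/200}$.

Measuring all pairs in the Bell basis commutes with $\Pi$. At most $(300e)^{N_B/100}\le e^{0.07N_B}$ outcomes have $W\le N_B/100$. For large $N$, one of them, labelled by a Pauli string $P$, occurs jointly with $\Pi$ with probability at least
$$
p=\tfrac s2\,e^{-0.07N_B}.
$$

Apply Lemma 1 with $\mathcal FX=P\operatorname{tr}_A(\Pi X)P$, $\eta=e^{-sN/4}$, $n=2^{N_B}$ and $\lambda=e^{-N_B/4}$. Here $q\ge ce^{-0.14N_B}/N$. The resulting space has dimension at least $ce^{0.6N_B}/N^2$, and on it
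$$
\sqrt E\le e^{-N_B/4}+CNe^{-0.18sN}.\qquad∎
$$

## V. Construction of a certified algorithm

### A. Positivity of the trial state

For operators $P$ on $\mathcal K\otimes\mathbb C^\chi$ and $Q$ on $\mathbb C^\chi\otimes\mathcal K'$, define the contraction
$$
P*Q=\sum_{\alpha,\beta=1}^\chi\langle\alpha|P|\beta\rangle\otimes\langle\alpha|Q|\beta\rangle .
$$
It is the expectation of $P\otimes Q$ in the vector $\sum_\alpha|\alpha\alpha\rangle$, so it preserves positivity. We use trial states
$$
\rho=\Phi_1*\cdots*\Phi_N,\qquad\Phi_j\ge0,\qquad\operatorname{tr}\rho=1.
$$
Here $\Phi_j$ acts on $\mathbb C^{\chi_{j-1}}\otimes\mathbb C^2\otimes\mathbb C^{\chi_j}$, with $\chi_0=\chi_N=1$ and $\chi_j\le\chi$. This is the locally purified form [11,17].

### B. A trace-norm cost function

Write $\mathcal L=\sum_{j=1}^{N-1}\mathcal L_j$, where $\mathcal L_j$ preserves Hermiticity and acts on sites $j,j+1$. Introduce Hermitian tensors $G_j$ of the same shape as $\Phi_j$, with $G_1=G_N=0$. Define the local residuals
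$$
R_j=\mathcal L_j(\Phi_j*\Phi_{j+1})+G_j*\Phi_{j+1}-\Phi_j*G_{j+1}.\tag{6}
$$
Let $[Y]_j$ denote $\rho$ with $\Phi_j*\Phi_{j+1}$ replaced by a two-site tensor $Y$. The terms containing $G$ telescope, so
$$
\mathcal L\rho=\sum_j[R_j]_j .\tag{7}
$$
Our cost function is
$$
\mathcal C=\inf_{G,Y}\Big\{\sum_j\operatorname{tr}[Y_j]_j\ :\ -Y_j\le R_j\le Y_j\Big\}.\tag{8}
$$
This is a semidefinite program with $O(N)$ blocks of size at most $4\chi^2$.

For product states, (8) is a sum of two-site trace norms, as in Weimer's functional [9]. The equations $R_j=0$ are the known cancellation mechanism for exact matrix product states [18,19]. The next theorem makes that mechanism quantitative in trace norm.

Consider the completely positive maps
$$
\Lambda_j(Z)=\Phi_1*\cdots*\Phi_j*Z,\qquad\Lambda'_j(Z)=Z*\Phi_{j+1}*\cdots*\Phi_N .
$$
Call the representation *injective* if all of them are injective. Each then satisfies $\operatorname{tr}\Lambda(Z)=\operatorname{tr}(lZ)$ for some $l>0$, and $Z\mapsto\Lambda(l^{-1/2}Zl^{-1/2})$ is a channel. Let $\kappa$ be such that each of these channels has a Hermiticity-preserving left inverse of diamond norm at most $\kappa$. Product states have $\kappa=1$.

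**Theorem 3.** *Every representation satisfies $\|\mathcal L\rho\|_1\le\mathcal C$. An injective representation also satisfies*
$$
\mathcal C\le2N\kappa^3\,\|\mathcal L\rho\|_1 .
$$

*Proof.* For a feasible point of (8), Eq. (7) gives $\pm\mathcal L\rho\le\sum_j[Y_j]_j$. Taking traces on the positive and negative spectral subspaces of $\mathcal L\rho$ proves the first claim.

For the converse put
$$
X=\mathcal L\rho,\qquad t_j=[\mathcal L_j(\Phi_j*\Phi_{j+1})]_j,\qquad u_j=\sum_{i<j}t_i .
$$
For $1\le j\le N-2$, compose the left inverse with its channel to obtain a projection $\mathcal P_j$ onto the range of $\Lambda_j$. It acts on the first $j$ sites and has diamond norm at most $\kappa$. Set $\mathcal P_0=\mathrm{id}$ and $\mathcal P_{N-1}=0$.

The terms of $u_j$ leave $\Phi_{j+1},\dots,\Phi_N$ unchanged. Hence $\mathcal P_{j-1}u_j$ lies in the range of $\Lambda_{j-1}\otimes\mathrm{id}\otimes\Lambda'_j$. Let $G_j$ be its preimage. It is Hermitian, and $G_1=G_N=0$.

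The terms of $X-u_j$ leave $\Phi_1,\dots,\Phi_{j-1}$ unchanged, so $\mathcal P_{j-1}(X-u_j)=X-u_j$. This also holds for $j=N$, where both sides vanish. Therefore
$$
[R_j]_j=t_j+\mathcal P_{j-1}u_j-\mathcal P_ju_{j+1}=(\mathcal P_{j-1}-\mathcal P_j)X ,
$$
which has trace norm at most $2\kappa\|X\|_1$.

Let $\bar R_j$ be $R_j$ conjugated by the matrices $l^{1/2}$ on its two outer bonds. Applying the two left inverses gives $\|\bar R_j\|_1\le2\kappa^3\|X\|_1$. Choose $Y_j$ so that its conjugated version is $|\bar R_j|$. This choice is feasible and has $\operatorname{tr}[Y_j]_j=\|\bar R_j\|_1$. Summing over $j$ completes the proof. ∎

Let $t_{\rm mix}$ be a time at which $e^{t\mathcal L}$ at least halves the trace norm of every traceless Hermitian operator. Since $\|X\|_1\le\|e^{t\mathcal L}X\|_1+t\|\mathcal LX\|_1$, Theorem 3 gives
$$
\|\rho-\rho_{\rm ss}\|_1\le2t_{\rm mix}\,\mathcal C .\tag{9}
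$$
For injective tensors one also has $\mathcal C\le2Ng\kappa^3\|\rho-\rho_{\rm ss}\|_1$. The Hilbert space dimension appears in neither bound. By Theorem 1(b), an analogue of (9) for $\sqrt E$ needs an exponentially large prefactor, however fast the chain relaxes.

### C. Sweeps

At site $j$, vary $(\Phi_j,G_j,Y_{j-1},Y_j)$ and hold the other tensors fixed. Only $R_{j-1}$ and $R_j$ change, and both are linear in these variables. The objective in (8) and the constraint $\operatorname{tr}\rho=1$ are linear as well.

Each update is therefore a semidefinite program of size polynomial in $\chi$. The previous point is feasible, so the certified cost never increases. Every iterate is a density matrix, so no warm-up is needed for positivity. The Liouvillian is never squared, and only nearest-neighbour terms occur.

The formulation is exact at $\chi=2^{\lfloor N/2\rfloor}$. Store the whole state in the tensor at $j_0=\lceil N/2\rceil$, and let the other tensors relabel bond indices as physical sites. Take
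$$
G_j=\sum_{i<j}\mathcal L_i\Phi_j\quad(j\le j_0),\qquad G_j=-\sum_{i\ge j}\mathcal L_i\Phi_j\quad(j>j_0).
$$
Then $R_{j_0}=\mathcal L\rho$ and all other residuals vanish.

### D. Two-sided bounds on the current

For the current, $t_{\rm mix}$ can be eliminated by a local form of the Collatz–Wielandt inequality. Let $\mathcal L^\xi$ be obtained from (1) by multiplying the jump terms $\sigma_1^\pm\rho\,\sigma_1^\mp$ by $e^{\pm2\xi}$. Let $R_j^\xi$ be the corresponding residuals (6).

**Theorem 4.** *If $\rho>0$ and $R_j^\xi\le\theta_j\,\Phi_j*\Phi_{j+1}$ for real numbers $\theta_j$, then*
$$
\xi J\le\sum_j\theta_j .
$$
*The two signs of $\xi$ give upper and lower bounds on $J$. If the steady state is unique, these can be made arbitrarily tight with $\chi\le2^{\lfloor N/2\rfloor}$.*

*Proof.* Put $\theta=\sum_j\theta_j$. Telescoping gives $\mathcal L^\xi\rho\le\theta\rho$. The semigroup generated by $\mathcal L^\xi$ is completely positive, so $e^{t\mathcal L^\xi}\rho\le e^{t\theta}\rho$.

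The quantity $\operatorname{tr}e^{t\mathcal L^\xi}\rho_{\rm ss}$ is the moment generating function of the magnetization injected by bath 1 [20], whose mean is $Jt$. Since $\rho>0$, we have $\rho_{\rm ss}\le z\rho$ for some finite $z$. Jensen's inequality gives $e^{\xi Jt}\le ze^{\theta t}$, and $t\to\infty$ proves the bound.

If the steady state is unique, the leading eigenvalue of $\mathcal L^\xi$ is $\xi J+O(\xi^2)$. For any larger $\theta$, the operator $\rho\propto(\theta-\mathcal L^\xi)^{-1}\mathbb 1$ is strictly positive and obeys $\mathcal L^\xi\rho\le\theta\rho$. Represent it as in Sec. V C and let $\xi\to0^\pm$. ∎

## VI. Results for the XXZ chain

### A. Benchmark against the exact solution

Theorem 1 does not bound the bond dimension of the spurious states. At the benchmark of [5] it can be polynomial.

**Proposition.** *Let $f_1=1$, $f_N=0$ and $\gamma_1=\gamma_N=\gamma$. For large $N$ there is a density matrix $\rho$ of MPO bond dimension at most $(N/2+1)^2+1$ with $E(\rho)\le e^{-cN}$ and $\|\rho-\tau\|_1\le e^{-cN}$.*

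*Proof.* Prosen [2] showed that $\rho_{\rm ss}\propto ZZ^\dagger$ for an MPO $Z$ of bond dimension $\lfloor N/2\rfloor+1$. Let $\Sigma$ be the entropy deficit of $\rho_{\rm ss}$.

Equations (A1) and (A5) below provide traceless local operators $w_j$ and a constant $F\neq0$ such that $|\langle w_j\rangle-F|\le C|J|^{1/2}$ for $j\le N-2$. Applying (3) to $\sum_j\mathcal J_j$ and to $\sum_jw_j$ gives
$$
|F|\le C(\Sigma/N)^{1/2}+C(\Sigma/N)^{1/4},
$$
so $\Sigma\ge cN$.

Take $\rho=(1-\varepsilon)\tau+\varepsilon\rho_{\rm ss}$ with $\varepsilon=e^{-\Sigma/4}$. We have $\operatorname{tr}\rho_{\rm ss}^2\ge2^{-N}e^\Sigma$ and $\|\mathcal L\tau\|_2^2=2\gamma^22^{-N}$. Hence $E(\rho)\le2\gamma^2e^{-\Sigma/2}$. ∎

The new cost function rejects this state, since $\mathcal C\ge\|\mathcal L\rho\|_1=(1-\varepsilon)\gamma$ in every representation. It accepts the true one: the divergence and boundary identities that verify the exact solution [3] say that all $R_j$ vanish, so $\mathcal C=0$ at $\chi=\lfloor N/2\rfloor+1$.

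### B. Regimes without an exact solution

The estimates behind Lemma 2 also determine the type of transport for almost every driving. For $0<f_b<1$, put $\beta_b=\ln[(1-f_b)/f_b]$.

**Theorem 5.** *Let $\Delta\ne0$, $0<f_1,f_N<1$ and $N\ge4$. There is $c>0$, depending only on $\Delta,\gamma_1,\gamma_N$, such that*
$$
(\beta_1-\beta_N)\,J\ge c\,(m_1^2-m_N^2)^2 .
$$
*In particular, transport is ballistic whenever $f_1\ne f_N$ and $f_1+f_N\ne1$.*

*Proof.* In the notation of the Appendix, let
$$
Q=\sum_{j=1}^{N-2}k_j+\Delta m_1\mathcal J_1+\Delta m_N\mathcal J_{N-1}.
$$
By (A3), $i[H,\sum_jk_j]=r_1-r_{N-1}$. Stationarity of $\langle Q\rangle$, together with (A4) and its mirror image, gives
$$
8|\Delta|\,|m_1^2-m_N^2|\le C(d_1+d_N).
$$
In the steady state, (A2) reads $4(\gamma_1d_1^2+\gamma_Nd_N^2)\le(\beta_1-\beta_N)J$. The two inequalities give the claim. ∎

For partially polarized baths, the superdiffusion and diffusion found numerically at $\Delta\ge1$ [21] can thus persist as $N\to\infty$ only on the line $f_1+f_N=1$. The Mazur bound of Zotos, Naef and Prelovšek [22] uses the same conserved quantity and suggests this picture, but it concerns a closed chain in linear response. Theorem 5 holds for the driven chain at finite bias and arbitrary coupling.

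## VII. Conclusions

For the boundary driven XXZ chain, $\mathcal L^\dagger\mathcal L$ has exponentially many exponentially small eigenvalues whenever the steady state is not maximally mixed. The same holds for all non-unital, translation invariant, finite-range generators. In the boundary driven case, the energy must be exponentially small before it constrains observables. The cost function (8) keeps a time-independent sweeping structure, guarantees positivity and controls the error in trace norm.

These results have limits. Theorems 1 and 2 are asymptotic, with unoptimized constants, and they do not contradict the data of [5] that were checked against exact solutions. The new algorithm has not been tested numerically, and its sweeps may stop at a local minimum. We have not bounded $\kappa$, or the bond dimension needed at general driving. The certificates (9) and Theorem 4 remain valid regardless of these quantities.

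## Appendix: Entropy extraction by a boundary bath

### 1. Decoupling of the end spins

Define
$$
d_b=\sup_O\ \max\Big\{|\langle\sigma_b^\pm O\rangle|,\ \tfrac12|\langle(\sigma_b^z-m_b)O\rangle|\Big\},
$$
where $\|O\|\le1$ and $O$ acts trivially on site $b$.

Suppose first that $f_b\in\{0,1\}$, and put $P=(1-m_b\sigma_b^z)/2$. Each operator in the definition has $P$ as a left or right factor. Cauchy–Schwarz gives $d_b^2\le\langle P\rangle$, that is,
$$
2\gamma_bd_b^2\le m_bI_b.\tag{A1}
$$

If instead all baths present have $0<f_b<1$, every solution of the master equation satisfies
$$
\sum_b2\gamma_b\int_0^Td_b^2\,dt\le S(\rho_T)-S(\rho_0)+\frac12\sum_b\beta_b\int_0^TI_b\,dt.\tag{A2}
$$
By continuity it suffices to prove this for $\rho_0>0$, in which case $\rho_t>0$ for all $t$.

Write $\rho_t=\sum_\mu p_\mu|\mu\rangle\langle\mu|$. For each pair $(\mu,\nu)$ put $x=f_bp_\nu$, $y=(1-f_b)p_\mu$ and $L_{\mu\nu}=\langle\mu|\sigma_b^-|\nu\rangle$. Let $\dot S_b=-\operatorname{tr}[D_b(\rho_t)\ln\rho_t]$. Spohn's entropy production [23] for bath $b$ is
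$$
\varsigma_b:=\dot S_b+\tfrac12\beta_bI_b=\gamma_b\sum_{\mu,\nu}|L_{\mu\nu}|^2(x-y)\ln\frac xy\ \ge\ 2\gamma_b\sum_{\mu,\nu}|L_{\mu\nu}|^2\frac{(x-y)^2}{x+y}.
$$
For any operator $Z$, Cauchy–Schwarz then gives
$$
\big|f_b\langle Z\sigma_b^-\rangle-(1-f_b)\langle\sigma_b^-Z\rangle\big|=\Big|\sum_{\mu,\nu}Z_{\nu\mu}L_{\mu\nu}(x-y)\Big|\le\|Z\|\sqrt{\varsigma_b/2\gamma_b}.
$$
For $Z=\sigma_b^zO$ the left side is $|\langle\sigma_b^-O\rangle|$. For $Z=\sigma_b^+O$ it is $\frac12|\langle(\sigma_b^z-m_b)O\rangle|$. The case $\sigma_b^+O$ in the definition of $d_b$ follows by complex conjugation. Hence $2\gamma_bd_b^2\le\varsigma_b$, and integration gives (A2).

### 2. A boundary identity

For $\Delta\ne0$, define
$$
k_j=i[H_j,H_{j+1}],\qquad r_j=4(1+\Delta^2)(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})+8\Delta\,\sigma^z_j\sigma^z_{j+1}.
$$
The operator $k_j$ is the energy current density, whose conservation is well known [22]. We need its boundary terms.

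Put $(\Delta_x,\Delta_y,\Delta_z)=(1,1,\Delta)$. With $(\mu,\nu,\zeta)$ a permutation of $(x,y,z)$, the Pauli algebra gives
$$
k_1=-2\sum\epsilon_{\mu\nu\zeta}\Delta_\mu\Delta_\nu\,\sigma_1^\mu\sigma_2^\zeta\sigma_3^\nu,\qquad
i[H_1,\sigma_1^\mu\sigma_2^\zeta]=2\epsilon_{\mu\nu\zeta}(\Delta_\mu\sigma_2^\nu-\Delta_\zeta\sigma_1^\nu).
$$
It follows that
$$
i[H_1,k_1]=8\Delta\,\vec\sigma_1\!\cdot\!\vec\sigma_3-r_2,\qquad i[H_2,k_1]=r_1-8\Delta\,\vec\sigma_1\!\cdot\!\vec\sigma_3,\qquad i[H_1,\mathcal J_1]=8(\sigma_1^z-\sigma_2^z).
$$
The Jacobi identity gives $[H_{j+2},k_j]=-[H_j,k_{j+1}]$, and $M$ commutes with every $k_j$ and $\mathcal J_j$. Omitting terms that extend beyond the chain, we obtain
$$
i[H,k_j]=w_j-w_{j+1},\qquad w_j=r_j+i[H_{j-1},k_j].\tag{A3}
$$

For $\Delta=0$, take instead $k_j=\mathcal J_j$ and $r_j=8\sigma_j^z$. Equation (A3) still holds, because
$$
i[H_2,\mathcal J_1]=-4(\sigma_1^x\sigma_2^z\sigma_3^x+\sigma_1^y\sigma_2^z\sigma_3^y)=-i[H_1,\mathcal J_2].
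$$
In both cases $w_j$ is traceless, bounded and supported on sites $j-1,\dots,j+2$.

Write $X\simeq Y$ if $X-Y$ is a sum of boundedly many terms $\sigma_1^\pm O$ or $(\sigma_1^z-m_1)O$, with $O$ bounded and trivial on site 1. Then $|\langle X-Y\rangle|\le Cd_1$.

Since $D_1^\dagger\sigma_1^\pm=-\frac12\gamma_1\sigma_1^\pm$ and $D_1^\dagger\sigma_1^z=-\gamma_1(\sigma_1^z-m_1)$, we have $D_1^\dagger k_1\simeq0$. We also have $\mathcal L^\dagger\mathcal J_1\simeq8(m_1-\sigma_2^z)$. For $\Delta\ne0$, $r_1\simeq8\Delta m_1\sigma_2^z$. Therefore
$$
r_1+\Delta m_1\mathcal L^\dagger\mathcal J_1\simeq F,\qquad F=\begin{cases}8\Delta m_1^2,&\Delta\ne0,\\ 8m_1,&\Delta=0.\end{cases}\tag{A4}
$$
With $Q_j=\Delta m_1\mathcal J_1+\sum_{i<j}k_i$, this yields
$$
\mathcal L^\dagger Q_j\simeq F-w_j\qquad(1\le j\le N-2),\tag{A5}
$$
whether or not the second bath is present.

### 3. Proof of Lemma 2

Let $\Sigma$ be the deficit at time $T=\ell/2v$. With a single bath, $\int_0^TI_1\,dt=\langle M\rangle_T$. Moreover $S(\rho_T)\le S(\tau)$. Either (A1) or (A2), followed by (3), gives
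$$
\int_0^Td_1^2\,dt\le C|\langle M\rangle_T|\le C\sqrt{\ell\Sigma}.
$$
By Cauchy–Schwarz, $\int_0^Td_1\,dt\le C\ell\,(\Sigma/\ell)^{1/4}$.

Duhamel's formula reads $\rho_t=\tau+\int_0^t\mathcal U_{t-u}D_1\rho_u\,du$, where $\mathcal U$ now refers to the chain of $\ell$ sites. The operator $w=w_{\ell-2}$ is traceless and acts trivially on the first $\ell-4$ sites. By (2), for $t\le T$,
$$
|\langle w\rangle_t|\le C\int_0^t\max_\pm\big\|[\sigma_1^\pm(-u),w]\big\|\,du\le Ce^{-\ell/2}.
$$

Now integrate the expectation of (A5), with $j=\ell-2$, over $[0,T]$. The left side becomes $\langle Q_{\ell-2}\rangle_T$, whose modulus is at most $C\sqrt{\ell\Sigma}$ by (3). Dividing by $T$ gives
$$
|F|\le C\big[(\Sigma/\ell)^{1/2}+(\Sigma/\ell)^{1/4}+e^{-\ell/2}\big].
$$
Since $m_1\ne0$ implies $F\neq0$, the ratio $\Sigma/\ell$ is bounded away from zero for large $\ell$. ∎

## References

[1] B. Bertini *et al.*, Rev. Mod. Phys. **93**, 025003 (2021).

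[2] T. Prosen, Phys. Rev. Lett. **107**, 137201 (2011).

[3] D. Karevski, V. Popkov and G. M. Schütz, Phys. Rev. Lett. **110**, 047201 (2013); T. Prosen, J. Phys. A **48**, 373001 (2015).

[4] J. Cui, J. I. Cirac and M. C. Bañuls, Phys. Rev. Lett. **114**, 220601 (2015).

[5] H. P. Casagrande, D. Poletti and G. T. Landi, arXiv:2009.08200.

[6] P. Westhoff, M. Moroder, U. Schollwöck and S. Paeckel, arXiv:2509.07709.

[7] T. Mori and T. Shirai, Phys. Rev. Lett. **125**, 230604 (2020).

[8] C. B. Naves, T. Klein Kvorning and J. Larson, arXiv:2604.00118.

[9] H. Weimer, Phys. Rev. Lett. **114**, 040402 (2015).

[10] H. Weimer, A. Kshetrimayum and R. Orús, Rev. Mod. Phys. **93**, 015008 (2021).

[11] A. H. Werner *et al.*, Phys. Rev. Lett. **116**, 237201 (2016).

[12] L. Mortimer *et al.*, arXiv:2410.13646.

[13] M. Frías Pérez and A. Acín, arXiv:2602.06487.

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, Y. Ogata and R. Sims, J. Stat. Phys. **124**, 1 (2006).

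[15] M. Žnidarič, Phys. Rev. E **92**, 042143 (2015).

[16] L. N. Trefethen and M. Embree, *Spectra and Pseudospectra* (Princeton University Press, 2005).

[17] F. Verstraete, J. J. García-Ripoll and J. I. Cirac, Phys. Rev. Lett. **93**, 207204 (2004).

[18] K. Krebs and S. Sandow, J. Phys. A **30**, 3165 (1997).

[19] J. Garre Rubio, A. Molnár, N. Schuch and F. Verstraete, arXiv:2603.28349.

[20] M. Esposito, U. Harbola and S. Mukamel, Rev. Mod. Phys. **81**, 1665 (2009).

[21] M. Žnidarič, Phys. Rev. Lett. **106**, 220601 (2011).

[22] X. Zotos, F. Naef and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997).

[23] H. Spohn, J. Math. Phys. **19**, 1227 (1978).
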